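\documentclass[twocolumn,aps]{revtex4}
\usepackage{amsmath}

\begin{document}
\title{A density ceiling for the decay of reconstructable high $p_T$ resonances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Resonances with high transverse momentum have been proposed as hadronic probes of the dense stage of heavy ion collisions, because they can be reconstructed even when they are produced there. Their invariant mass, however, is fixed where they decay. We derive from Boltzmann transport an exact sum rule for the decay points of reconstructable resonances, valid for any fireball and any production mechanism. If the collision rate of the daughters exceeds that of the parent by at least $\sigma\rho$, the mean density at decay is at most $\rho_*=\Gamma m/(\sigma E)$. The only correction comes from the opening angle. We bound it and show that it vanishes at high momentum. We also find the optimal bound on the fraction of decays above any given density. The ceiling $\rho_*$ does not depend on the production density and falls as $1/p_T$.
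\end{abstract}

\maketitle

Short-lived resonances are now measured in nuclear collisions over a wide range of beam energies \cite{review}. One aim is to see how hadrons change in dense matter. Lepton pairs leave the fireball undisturbed, but they are rare, and many of them are emitted late \cite{dilepton}. Hadronic decays are abundant, but a pair is lost from the peak as soon as one daughter scatters. The question is therefore which densities are represented in the pairs that survive.

Vogel, Aichelin and Bleicher studied this question with the UrQMD model \cite{vab}. They found that the probability to reconstruct a resonance stops falling once its production density exceeds about twice the ground state density, and that a cut on high $p_T$ favors resonances produced in this region. They attributed the effect to a fast escape from the reaction zone and suggested using it to search for medium modifications. A related proposal for resonances in jets was made in \cite{mbv}. Later transport studies have examined reconstructable yields, spectra and flow in much detail \cite{knospe,oliinychenko,chabane,han}.

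The analytic work closest to ours describes freeze-out by escape probabilities \cite{escape,knoll}. In particular, Knoll showed that for a thermal source the emission and damping rates compensate, so that the visible layer is located where the collision rate equals its own relative rate of decrease \cite{knoll}. For mesons in cold nuclei it is known that fast mesons tend to decay outside, and that broadening and rescattering suppress the signal from the interior \cite{lmm}. To our knowledge, none of these works gives a limit on the density at the decay point which holds for an arbitrary source. Such a limit is needed to assess the proposal of \cite{vab}, since a high $p_T$ sample may be far from thermal and may originate entirely in the dense zone.

Here we derive this limit and show that it can be attained. We also derive the trend found in \cite{vab}, and we extend the bounds to the peak obtained by mixed event subtraction.

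We work in the Boltzmann limit of a hadronic cascade such as UrQMD \cite{urqmd}, with $\hbar=c=1$. Hadrons move on straight lines between reactions. A hadron $j$ collides at the rate $\nu_j(t,\vec x,\vec p_j)$ in the center of mass frame of the collision. These are the rates of the full solution, and no equilibrium is assumed. We take them to be bounded and differentiable. The optical depth in front of the hadron is
\begin{equation}
\chi_j(t,\vec x)=\int_0^\infty ds\,\nu_j(t+s,\vec x+\vec v_js,\vec p_j),
\label{chi}
\end{equation}
and it escapes with probability $e^{-\chi_j}$. We denote the baryon density in the local rest frame by $\rho\ge0$ and use $\rho_0=0.16\,{\rm fm}^{-3}$.

As in \cite{vab}, a resonance $R\to1+2$ is called reconstructable if neither daughter collides again. Let it have mass $m$, energy $E$, momentum $p$ and velocity $\vec v$. At midrapidity $p=p_T$. Its decay rate is
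\begin{equation}
\lambda=\Gamma m/E,
\end{equation}
where $\Gamma$ is the total decay width at mass $m$. Collisional broadening is contained in its collision rate $\nu_R$. Every collision ends the flight of the resonance, and a resonance which emerges from a collision is counted as newly produced. String decay, feed-down, regeneration and elastic scattering are thus all included as production mechanisms.

Consider one resonance produced at time $t_0$. Its decay channel and decay angle are independent of the decay time, so we may assign them at production. If it decays at time $t$, both daughters escape with probability $w(t)=e^{-\chi}$, where $\chi=\chi_1+\chi_2$ is evaluated on the path of the parent. The probability of a reconstructable decay during $dt$ is $\lambda F(t)\,dt$, with
\begin{equation}
F(t)=w(t)\exp\Big[-\int_{t_0}^t(\lambda+\nu_R)\,dt'\Big].
\end{equation}
With a dot for the derivative along the path,
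\begin{equation}
\dot F=(k-\lambda)F,\qquad k\equiv-\dot\chi-\nu_R .
\label{ode}
\end{equation}
Equation (\ref{chi}) gives $(\partial_t+\vec v_j\cdot\nabla)\chi_j=-\nu_j$, and therefore
\begin{equation}
\begin{split}
k&=\nu_1+\nu_2-\nu_R-\xi,\\
\xi&=\sum_{j=1,2}(\vec v-\vec v_j)\cdot\nabla\chi_j .
\end{split}
\label{k}
\end{equation}
Thus $k$ is the excess of the collision rate of the daughters over that of the parent. The term $\xi$ corrects for the fact that the daughters leave the path of the parent.

Now take any sample of resonances with given $m$ and $E$. It may be selected by production point, earlier history, direction, channel or decay angle, but not by the decay time. Writing $\sum$ for the sum over all productions, averaged over events, we define
\begin{equation}
N=\sum\lambda\int_{t_0}^\infty F\,dt,\qquad N_0=\sum w(t_0).
\end{equation}
Here $N$ is the reconstructable yield, and $N_0$ is what this yield would be if every resonance decayed immediately. The average of a quantity $g$ over the reconstructable decay points is $\langle g\rangle=(\lambda/N)\sum\int gF\,dt$.

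Let $\psi(t)$ be a bounded, absolutely continuous function along each path. Since $F\le e^{-\lambda(t-t_0)}$, the integral of $d(F\psi)/dt$ equals $-w(t_0)\psi(t_0)$. Using Eq.~(\ref{ode}) and summing over the sample, we obtain
\begin{equation}
\big\langle(k-\lambda)\psi+\dot\psi\big\rangle
=-\frac{\lambda}{N}\sum w(t_0)\,\psi(t_0).
\label{master}
\end{equation}
The choice $\psi=1$ gives the sum rule
\begin{equation}
\boxed{\;\langle k\rangle=\frac{\Gamma m}{E}\Big(1-\frac{N_0}{N}\Big)\;}
\label{sumrule}
\end{equation}
The fireball and the production mechanism enter the right hand side only through the positive ratio $N_0/N$. The mean excess collision rate at the decay point can therefore never exceed the dilated width. The reason is visible in Eq.~(\ref{ode}). Wherever $k>\lambda$, the weight $F$ grows along the path, so that later decays dominate the surviving sample. If the decay width itself varies in the medium, the same integration gives $\langle k/\lambda\rangle=1-N_0/N$.

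To connect $k$ with the density, suppose first that hadron $j$ collides at the rate $\sigma_j\rho$ in the rest frame of the matter, with constant $\sigma_j$. For a flow velocity $U^\mu$ this means $\nu_j\,dt=\sigma_j\rho\,U_\mu dx^\mu$. If the daughters move with the velocity of the parent, then in any geometry
\begin{equation}
k=(\sigma_1+\sigma_2-\sigma_R)\,\rho\;U_\mu p^\mu/E .
\label{kmodel}
\end{equation}
In a Bjorken or Hubble expansion Eq.~(\ref{kmodel}) is exact for every momentum and decay angle. There $U_\mu dx^\mu$ is the differential of the proper time, on which alone $\rho$ depends, so the $\chi_j$ are functions of the proper time only. (For Bjorken flow a late cutoff is needed in Eq.~(\ref{chi}). It adds a constant to $\chi$ and can be removed in all ratios.)

The flux factor $U_\mu p^\mu/E$ is at least $[(1-u)/(1+u)]^{1/2}$ if the flow velocity along $\vec v$ does not exceed $u\ge0$. The combination of cross sections is positive in the additive quark model. Each decay considered below adds one light quark pair, so that $\sigma_1+\sigma_2-\sigma_R=\sigma_{\pi N}\approx25$~mb for all of them.

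In the general case we choose a constant $\sigma>0$ and define
\begin{equation}
\rho_*=\frac{\Gamma m}{\sigma E},\qquad
\eta=\frac{\langle(\sigma\rho-k)_+\rangle}{\lambda},
\end{equation}
where $x_+=\max(x,0)$. Since $\sigma\rho\le k+(\sigma\rho-k)_+$, the sum rule gives
\begin{equation}
\boxed{\;\langle\rho\rangle\le\rho_*\Big(1-\frac{N_0}{N}+\eta\Big)\;}
\label{ceiling}
\end{equation}
We have $\eta=0$ whenever $k\ge\sigma\rho$. This holds in the cases covered by Eq.~(\ref{kmodel}) if the smallest flux factor is included in $\sigma$. The mean decay density is then below $\rho_*$, however high the production density is.

The correction $\eta$ can also be controlled in a fireball without any symmetry. Assume that $\nu_1+\nu_2-\nu_R\ge\sigma\rho$ along the paths and that $|\nabla\nu_j|\le\nu_j/\ell$ for some length $\ell$. Let $q$ be the decay momentum, $\mu$ the mass of the lighter daughter, and $\epsilon$ the fraction of all decays in the sample which are reconstructable. Then
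\begin{equation}
\eta\le\frac{q}{\mu\,\Gamma\ell}\,\ln\frac1\epsilon .
\label{eta}
\end{equation}

To prove this, note that Eq.~(\ref{k}) gives $\eta\le\langle|\xi|\rangle/\lambda$. Let daughter $j$ have speed $\beta$ and polar angle $\theta$ in the rest frame of the parent, and put $b=v\cos\theta$. The addition of velocities gives
\begin{equation}
|\vec v_j-\vec v|=\frac mE\,\frac{\beta\sqrt{1-b^2}}{1+\beta b}
\le\frac mE\,\frac{q}{m_j},
\end{equation}
because $(1+\beta b)^2-(1-b^2)(1-\beta^2)=(\beta+b)^2$ and $\beta/\sqrt{1-\beta^2}=q/m_j$. From Eq.~(\ref{chi}) we have $|\nabla\chi_j|\le\chi_j/\ell$, and hence $|\xi|/\lambda\le q\chi/(\mu\Gamma\ell)$. Finally, weighting each reconstructable decay by $1/w$ restores the number of all decays. Thus $1/\epsilon=\langle e^\chi\rangle\ge e^{\langle\chi\rangle}$ by Jensen's inequality, and Eq.~(\ref{eta}) follows.

The number of lost decays is at most $\lambda\sum\int\chi\,dt$, while the number of all decays is at least $\sum\exp(-\int\nu_R\,dt)$. If these path integrals stay bounded as $p$ grows, then $1-\epsilon=O(1/p)$. At fixed $\ell$ and $\sigma$ it follows that $\eta=O(1/p)$. The ceiling $\rho_*$ therefore becomes exact at high momentum in a general geometry as well.

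A small mean density could still hide a useful tail of decays in dense matter. Let $f_>$ be the fraction of reconstructable decays at $\rho\ge z\rho_*$, with $z>1$. Suppose that the density along the paths is absolutely continuous and does not fall faster than with a time constant $\tau$,
\begin{equation}
\dot\rho\ge-\rho/\tau .
\label{dilution}
\end{equation}
It may rise arbitrarily fast. With $a=\lambda\tau$ we define the confluent hypergeometric series
\begin{equation}
\varphi(y)=1+\sum_{n\ge1}\frac{y^n}{(a+1)\cdots(a+n)}
\label{phi}
\end{equation}
and its value $\Phi=\varphi(az)$. We claim that
\begin{equation}
\boxed{\;f_>\le\frac{1-N_0/N+\eta\Phi}{1+(z-1)\Phi}\;}
\label{tail}
\end{equation}
Without assumption (\ref{dilution}) the same bound holds with $\Phi=1$. For $\eta=0$ this gives $f_>\le1/z$ for any density profile. For $\eta=0$ and $\tau>0$ the bound falls like $z^{a-1}e^{-az}$.

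The proof consists in choosing the test function in Eq.~(\ref{master}), in the spirit of Stein's method in probability theory \cite{stein}. The function $\varphi$ increases from $\varphi(0)=1$, and comparing coefficients shows that
\begin{equation}
y\varphi'(y)=(y-a)\varphi(y)+a .
\label{phiode}
\end{equation}
We put $y=\sigma\rho\tau=a\rho/\rho_*$ and take $\psi=\varphi(\min(y,az))$, so that $1\le\psi\le\Phi$. Below the threshold $z\rho_*$ we have $\dot y\ge-y/\tau$, and Eq.~(\ref{phiode}) gives
\begin{equation}
(\sigma\rho-\lambda)\psi+\dot\psi\ge\frac{(y-a)\varphi-y\varphi'}{\tau}=-\lambda .
\label{below}
\end{equation}
At or above the threshold $\psi=\Phi$ and $\dot\psi=0$ almost everywhere, so that
\begin{equation}
(\sigma\rho-\lambda)\psi+\dot\psi\ge\lambda(z-1)\Phi .
\label{above}
\end{equation}
Replacing $\sigma\rho$ by $k$ lowers the average of the left hand side by at most $\lambda\eta\Phi$. Let $N_{0>}$ be the part of $N_0$ which is produced at or above the threshold. Then $\sum w(t_0)\psi(t_0)\ge N_0+(\Phi-1)N_{0>}$. Inserting these estimates into Eq.~(\ref{master}) yields
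\begin{equation}
\begin{split}
&[1+(z-1)\Phi]\,f_>+(\Phi-1)\frac{N_{0>}}{N}\\
&\qquad\qquad\le1-\frac{N_0}{N}+\eta\Phi ,
\end{split}
\label{full}
\end{equation}
which implies Eq.~(\ref{tail}). For $\psi=\Phi=1$, the lower bounds in Eqs.~(\ref{below}) and (\ref{above}) need no assumption on $\dot\rho$. This proves the remaining case.

For $\eta=0$ these bounds cannot be improved. Take a homogeneous medium with $k=\sigma\rho$. Keep its density at $z\rho_*$ for a time $T$ after production, and then let it fall as $e^{-t/\tau}$. Equations (\ref{below})--(\ref{full}) are now equalities. During the first period $F$ grows as $e^{(z-1)\lambda t}$, so $N_0/N\to0$ for large $T$. Hence $\langle\rho\rangle\to\rho_*$ and $f_>\to1/[1+(z-1)\Phi]$. The limit $\tau\to0$ gives $f_>\to1/z$.

More generally, if $k=\sigma\rho$ and $N_0\ll N$, the sum rule gives $\langle\rho\rangle\simeq\rho_*$ for every density profile. The condition $N_0\ll N$ describes resonances which can be reconstructed only because they travel away from an opaque production point. These are the resonances singled out in \cite{vab}. Their mean decay density is the same whether they start at $2\rho_0$ or at $10\rho_0$.

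\begin{table}[t]
\begin{tabular}{lcccccc}
\hline\hline
 & $m$ & $\Gamma$ & \multicolumn{2}{c}{$\rho_*/\rho_0$} & \multicolumn{2}{c}{bound on $f_>$ (\%)}\\
 & (MeV) & (MeV) & 2 GeV & 4 GeV & any & $\tau=3$ fm\\
\hline
$\Delta$    & 1232 & 117  & 0.78  & 0.44  & 39  & 13\\
$\rho$      & 775  & 149  & 0.68  & 0.36  & 34  & 9.9\\
$\Sigma^*$  & 1385 & 36   & 0.26  & 0.15  & 13  & 2.0\\
$K^{*0}$    & 896  & 47   & 0.24  & 0.13  & 12  & 1.8\\
$\Lambda^*$ & 1519 & 16   & 0.12  & 0.072 & 6.1 & 0.72\\
$\phi$      & 1019 & 4.25 & 0.024 & 0.013 & 1.2 & 0.12\\
\hline\hline
\end{tabular}
\caption{The ceiling $\rho_*$ at $p=2$ and 4~GeV, and the bound (\ref{tail}) on the fraction of reconstructable decays above $2\rho_0$ at $p=2$~GeV, for any dilution rate and for $\tau=3$~fm. The formulas are evaluated at the pole mass with $\sigma=25$~mb, $\eta=0$ and $N_0=0$.}
\label{tab}
\end{table}

Table \ref{tab} illustrates the size of the bounds for $\sigma=25$~mb, that is $\sigma\rho_0=79$~MeV. This value is an assumed input. A flow of $u=0.5$ would multiply it by $0.58$, and one meson per baryon in the medium would multiply it by $5/3$ in the additive quark model. With this input and $\tau=3$~fm, fewer than 2\% of the reconstructable $K^{*0}$ at 2~GeV decay above $2\rho_0$, even if all of them were produced there.

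The table assumes $\eta=0$. The length $q/(\mu\Gamma)$ lies between about 3 and 12~fm for these states. At 2~GeV and in a fireball with a steep edge, Eq.~(\ref{eta}) therefore guarantees a small $\eta$ only if $\epsilon$ is close to one. Otherwise the $\eta$ terms in Eqs.~(\ref{ceiling}) and (\ref{tail}) must be kept.

The ceiling directly limits the observable medium effect. Suppose that the mass follows the local density, $\delta m=-\kappa m\rho/\rho_0$. To first order in $\kappa$, the mean shift of the reconstructable decays is $-\kappa m\langle\rho\rangle/\rho_0$. For $\kappa=0.1$ and the inputs of Table \ref{tab} at 2~GeV, its magnitude is at most 53~MeV for the $\rho$, 22~MeV for the $K^{*0}$ and 2.5~MeV for the $\phi$. The narrow states are the easiest to reconstruct, but they have the lowest ceilings.

We now show how a falling ceiling fits together with the rising production density found in \cite{vab}. Consider one outgoing path in the high momentum limit, where the velocity and the rates no longer depend on $p$, so that $p$ enters only through $\lambda$. Let $k$ and $\rho$ be non-increasing along the path, and let the distribution of production times be independent of $p$. By Eq.~(\ref{ode}), a resonance produced at $t_0$ is reconstructed with probability
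\begin{equation}
Y=\lambda w(t_0)\int_0^\infty ds\,
\exp\Big[-\lambda s+\int_{t_0}^{t_0+s}k\,dt\Big].
\end{equation}
Let $\bar s(t_0)$ be the mean of $s$ with this integrand as weight. Differentiation gives
\begin{equation}
\frac{\partial\ln Y}{\partial\lambda}=\frac1\lambda-\bar s,\qquad
\frac{\partial\bar s}{\partial t_0}={\rm Cov}[s,k(t_0+s)]\le0 .
\end{equation}
The sign follows because an increasing and a decreasing function of the same variable never have positive covariance.

Let $h(t)$ equal one where $\rho(t)$ exceeds a given threshold and zero elsewhere. This function is non-increasing. The fraction of reconstructable resonances \emph{produced} above the threshold has the $\lambda$ derivative ${\rm Cov}[h(t_0),-\bar s(t_0)]\le0$. For each $t_0$, the fraction \emph{decaying} above the threshold has the $\lambda$ derivative $-{\rm Cov}[h(t_0+s),s]\ge0$. Since $\lambda$ decreases with $p$, a higher momentum moves the production points towards denser matter, as observed in \cite{vab}. At the same time it moves the decays from every production point towards more dilute matter.

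So far we have counted reconstructable resonances. An experiment instead subtracts mixed events from same event pairs, and we finally show that the bounds also apply to this observable. Divide phase space into cells $A$ with mean occupations $n_A$, the species being part of the label. Let a reaction $r$ remove $i_A$ and create $o_A$ particles in cell $A$, at a mean rate $j_r\propto\prod_An_A^{i_A}$. We put $d=o-i$ and suppress the index $r$ on these vectors. Then $\dot n=\sum_rj_rd$. In the Boltzmann limit the covariance matrix $V$ of the occupations obeys the linear noise equation \cite{noise}
\begin{equation}
\dot V=JV+VJ^T+\sum_rj_r\,dd^T,
\end{equation}
where $J_{AB}=\sum_rj_rd_Ai_B/n_B$ is the linearized transport operator.

The subtracted pair distribution is $C=V-{\rm diag}\,n$. Using $J\,{\rm diag}\,n=\sum_rj_r\,di^T$ and $dd^T+di^T+id^T=oo^T-ii^T$, we find
\begin{equation}
\begin{split}
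\dot C={}&JC+CJ^T\\
&+\sum_rj_r\big[(oo^T-{\rm diag}\,o)-(ii^T-{\rm diag}\,i)\big].
\end{split}
\end{equation}
Each reaction adds its outgoing pairs and subtracts its incoming pairs. The source vanishes under detailed balance, as is known for Boltzmann--Langevin correlations \cite{gavin}.

The operator $J$ propagates the two members of a pair separately. The term without a further reaction is free flight with the weight $e^{-\chi_1-\chi_2}$. As in the definition of a reconstructable resonance, we assign the terms with further reactions to the background. The remaining signal from $R\leftrightarrow1+2$ is
\begin{equation}
S=N-H .
\end{equation}
Here $H$ counts the fusions $1+2\to R$, each weighted with the escape probability of the pair which it removed. The two methods thus agree when $H\ll N$. Numerical agreement has been reported (see \cite{chabane}), but we do not need to assume it.

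Suppose instead that the fusing pairs are distributed over channels and angles like the decay products. Detailed balance guarantees this when the daughter species have local thermal and chemical equilibrium distributions with Boltzmann statistics. Then $H$ is the part of $N_0$ which is due to regeneration, so $N-N_0\le S$. Likewise its part $H_>$ from above the threshold obeys $H_>\le N_{0>}$. The dense zone contributes $S_>=Nf_>-H_>$ to the peak. For $\eta=0$, $\tau>0$ and $S>0$, Eq.~(\ref{full}) gives
\begin{equation}
-\frac{1}{\Phi-1}\le\frac{S_>}{S}\le\frac{1}{1+(z-1)\Phi}.
\end{equation}
The upper bound also holds with $\Phi=1$ for any dilution rate. The percentages in Table \ref{tab} therefore limit the share of dense matter in the subtracted peak as well.

In conclusion, the decay points of reconstructable resonances obey the exact sum rule (\ref{sumrule}). When the daughters collide more often than the parent, it limits the mean decay density to $\Gamma m/(\sigma E)$, up to the correction bounded in Eq.~(\ref{eta}). The fraction of decays at higher density obeys Eq.~(\ref{tail}), which is optimal when that correction vanishes. No selection on production point, direction or decay angle avoids these limits. They do not restrict dileptons, or resonances which are absorbed more strongly than their daughters together.

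For the CBM experiment at FAIR this separates two uses of hadronic decays. High $p_T$ yields carry information on production and absorption in the dense stage. Line shapes refer to densities of order $\rho_*$ or below, and the room for a visible medium effect is largest for broad resonances at moderate momentum.

\end{document}
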